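\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}

\title{Rademacher Sums Beyond One Standard Deviation:\\ A Sharp Bound in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $X=\sum_{i=1}^n a_i\eps_i$, where the $\eps_i$ are independent uniform signs and the vectors $a_i\in\R^d$ satisfy $\sum_i|a_i|^2=1$. We prove that $\Pr[|X|>1]\ge 1/8$ and $\Pr[|X|<1]\ge 1/8$, unless $|X|$ is constant. Both inequalities are sharp. The first was known for $d=1$, by a computer-assisted proof of Dvo\v{r}\'ak and Klein, while for general $d$ the known constant was $0.035$. We also show that the infimum of $\Pr[|X|\ge1]$ over all dimensions lies strictly between $1/8$ and $3/16$. No computer calculation is used.
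\end{abstract}

\section{Introduction}

\subsection{Background}

A Rademacher sum is a random variable $X=\sum_{i=1}^n a_i\eps_i$ in which the weights $a_i$ are fixed and the signs $\eps_i\in\{-1,1\}$ are independent and uniform. We allow weights in $\R^d$, write $|\cdot|$ for the Euclidean norm, and call $X$ \emph{normalized} if $\E|X|^2=\sum_i|a_i|^2=1$. How small can $\Pr[|X|\ge1]$ be for a normalized sum?

For $d=1$ the answer is known. Burkholder~\cite{Bu} gave a positive lower bound, which was raised to $e^{-4}/4$ by Hitczenko and Kwapie\'n~\cite{HK} and to $1/10$ by Oleszkiewicz~\cite{Ol}. The main theorem of Dvo\v{r}\'ak and Klein~\cite{DK} is the bound $3/16$, or equivalently $\Pr[X\ge1]\ge6/64$. They also proved the sharp inequality $\Pr[|X|>1]\ge1/8$ for sums with at least two nonzero weights. Hollom and Portier~\cite{HP} then obtained the optimal bound $\Pr[|X|\ge1]\ge7/32$. For the opposite event, the optimal bound $\Pr[|X|\le1]\ge1/2$ was proved by Keller and Klein~\cite{KK}, solving Tomaszewski's problem.

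Much less was known for vector weights. Following~\cite{DK}, put
\[
O_d=\inf_X\Pr[|X|\ge1],\qquad T_d=\inf_X\Pr[|X|\le1],
\]
where $X$ ranges over normalized sums in $\R^d$. The two sequences have the same infimum (Observation~\ref{obs:chaos}), which we denote by
\[
K=\inf_d O_d=\inf_d T_d.
\]
Ben-Tal, Nemirovski and Roos~\cite{BNR} met this constant in robust optimization. They conjectured the value $1/4$, which Yuan~\cite{Yuan} disproved. He, Luo, Nie and Zhang~\cite{HLNZ} showed that $K\ge1/87$, and Veraar~\cite{Ve} that $K\ge(2\sqrt3-3)/15\approx0.031$. The best bound we have found in the literature is $K>0.035$, deduced in~\cite[Theorem~1.4]{DK} from~\cite{Ve} and a moment comparison of Ivanisvili and Tkocz~\cite{IT}. As noted in~\cite{Ve}, the conjectured optimal $L^1$--$L^2$ comparison would take this method only to $\frac12-\frac{\sqrt3}{4}\approx0.067$.

\subsection{Our results}

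Since the constant $7/32$ cannot be improved for real weights, we remove the restriction on the dimension instead. Our main result is a sharp bound that holds for all $d$.

\begin{theorem}\label{thm:strict}
Let $X=\sum_i a_i\eps_i$ be a normalized Rademacher sum in $\R^d$ whose weights are not pairwise orthogonal. Then
\[
\Pr[|X|>1]\ge\frac18\qquad\text{and}\qquad\Pr[|X|<1]\ge\frac18 .
\]
Either event has probability exactly $1/8$ if and only if, after reordering the weights and changing their signs, it is the event $\{\eps_1=\eps_2=\eps_3=\eps_4\}$.
\end{theorem}

The hypothesis is necessary, since pairwise orthogonal weights give $|X|\equiv1$. The first bound is attained for every $d\ge1$ and the second for every $d\ge3$; see Section~\ref{sec:difficult}. For $d=1$ the first bound is~\cite[Theorem~1.2]{DK}, which thus gets a proof that can be checked by hand.

Theorem~\ref{thm:strict} already gives $K\ge1/8$. Counting the outcomes with $|X|=1$ gains a little more, uniformly in $n$ and $d$.

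\begin{theorem}\label{thm:weak}
Every normalized Rademacher sum in $\R^d$ satisfies
\[
\Pr[|X|\ge1]>\frac18+\frac1{5000}\qquad\text{and}\qquad\Pr[|X|\le1]>\frac18+\frac1{5000}.
\]
\end{theorem}

We have not optimized the number $1/5000$, and we do not determine $K$. For $d=1$, Theorem~\ref{thm:weak} is weaker than the results of~\cite{DK,HP,KK}. Some loss is unavoidable, because neither $7/32$ nor $3/16$ remains valid for vector weights.

\begin{theorem}\label{thm:upper}
We have $O_2\le3/16$ and $O_6\le47/256<3/16$.
\end{theorem}

In particular, the question in~\cite{DK} of whether $O_d=7/32$ for all $d$ has a negative answer. We claim no priority for the small planar example, and $K\le3/16$ already follows from the example for $T_3$ in~\cite[Section~7]{DK}. The point of Theorem~\ref{thm:upper} is the second bound. Altogether,
\[
0.1252\le K\le 47/256<0.1836 .
\]

Finally, Theorem~\ref{thm:weak} improves a result of Austrin and H\aa stad~\cite{AH}, who obtained the following statement with $32/33$ in place of $7/8$.

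\begin{corollary}\label{cor:pairwise}
Every subset of $\{-1,1\}^n$ of density at least $7/8$ supports a probability distribution whose coordinates are unbiased and pairwise independent.
\end{corollary}

\subsection{Overview of techniques}

The proofs in~\cite{DK,HP} enumerate the largest weights and estimate the rest of the sum numerically. We work instead with the function $g=(|X|^2-1)_+$ on the discrete cube. Because $|X|^2-1$ is homogeneous of degree two, the Dirichlet energy of $g$ is at most $2\E g^2$. We prove that no nonzero, nonnegative, even function with this property has a support of measure less than $1/8$. This is an inequality of Faber--Krahn type. Such inequalities on the cube were studied by Friedman and Tillich~\cite{FT}, and the idea of combining an energy bound with evenness comes from the proof of the Khinchin--Kahane inequality by Lata{\l}a and Oleszkiewicz~\cite{LO}.

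Suppose that the support of $g$ has measure at most $1/8$. Then at least $3/4$ of the Fourier weight of $g$ lies on level two. The main step is to differentiate. Each discrete derivative $\partial_ig$ is supported on a set of measure at most $1/4$, and its linear part is a \emph{real} Rademacher sum. On average over $i$, these sums must have at least $3/4$ of their variance on those sets. This is exactly what happens for a sum of three equal weights, and we show that there is no other way for it to happen.

\subsection{Difficult cases}\label{sec:difficult}

Every estimate in the proof must be exact on the following sums.
\begin{itemize}
\item $X=\frac12(\eps_1+\eps_2+\eps_3+\eps_4)$ has $\Pr[|X|>1]=1/8$.
\item $X=\frac1{\sqrt8}(\eps_1+\eps_2+\eps_3+\eps_4,\ \eps_1-\eps_2,\ \eps_3-\eps_4)$ has $|X|^2-1=\frac14(\eps_1+\eps_2)(\eps_3+\eps_4)$, so that $\Pr[|X|>1]=\Pr[|X|<1]=1/8$.
\end{itemize}
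Our estimate for real sums, Lemma~\ref{lem:scalar}, is exact for three equal weights, but it loses something when the weights are more spread out. We recover the loss as follows. If the linear parts of the derivatives have spread-out weights, then the level-two weight of $g$ is shared among more than four coordinates. Flipping one such coordinate leaves a copy of $g$ that overlaps $g$. The overlap means that either the support of $\partial_ig$ is smaller than we assumed, or $g$ is far from constant on its support. In both cases the gain exceeds the loss.

\subsection{Organization}

Section~\ref{sec:def} fixes notation and restates the problem for quadratic polynomials. Section~\ref{sec:tools} contains two lemmas. Theorem~\ref{thm:strict} is proved in Section~\ref{sec:strict}, Theorem~\ref{thm:weak} and Corollary~\ref{cor:pairwise} in Section~\ref{sec:weak}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Section~\ref{sec:concl} lists open problems, and Appendix~\ref{app} contains a moment calculation.

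\section{Background and definitions}\label{sec:def}

Probabilities, expectations and the norm $\norm{g}=(\E g^2)^{1/2}$ refer to the uniform measure on $\{-1,1\}^n$. By adding unused variables we may always assume that $n\ge4$. We use the Fourier--Walsh expansion $g=\sum_{S\subseteq[n]}\hat g(S)\prod_{i\in S}x_i$ and Parseval's identity; see~\cite{OD}. If $g$ is \emph{even}, meaning that $g(-x)=g(x)$, then $\hat g(S)=0$ whenever $|S|$ is odd.

Let $x^{\oplus i}$ be $x$ with its $i$th coordinate flipped, and let $A^{\oplus i}=\{x^{\oplus i}:x\in A\}$. The derivatives and the energy of $g$ are
\[
\partial_ig(x)=x_i\,\frac{g(x)-g(x^{\oplus i})}2=\sum_{S\ni i}\hat g(S)\prod_{j\in S\setminus\{i\}}x_j,
\qquad
\En(g)=\sum_i\norm{\partial_ig}^2=\sum_S|S|\,\hat g(S)^2 .
\]

A \emph{double subcube} is a set of the form $\{x:(x_{i_1},x_{i_2},x_{i_3},x_{i_4})=\pm z\}$, where the four indices are distinct and $z\in\{-1,1\}^4$. It has measure $1/8$. A \emph{quadratic chaos} is a function $f(x)=\sum_{i<j}c_{ij}x_ix_j$ with real coefficients. It is even and has mean zero.

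\begin{observation}\label{obs:chaos}
If $X$ is a normalized Rademacher sum, then $|X|^2-1$ is a quadratic chaos in the signs, and it vanishes identically if and only if the weights are pairwise orthogonal. Conversely, every quadratic chaos is a positive multiple of $|X|^2-1$ for some normalized sum $X$ in $\R^n$.
\end{observation}

\begin{proof}
We have $|X|^2-1=2\sum_{i<j}\langle a_i,a_j\rangle\eps_i\eps_j$. For the converse, take the symmetric matrix with off-diagonal entries $c_{ij}/2$ and a large constant diagonal. It is positive definite, so it is the Gram matrix of some $a_1,\dots,a_n\in\R^n$. Now rescale.
\end{proof}

The class of quadratic chaoses is closed under negation. Hence $\inf_dO_d$ and $\inf_dT_d$ both equal the infimum of $\Pr[f\ge0]$ over all quadratic chaoses $f$.

\section{Tools}\label{sec:tools}

\subsection{The energy of the positive part}

\begin{lemma}\label{lem:energy}
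If $f$ is a nonzero quadratic chaos, then $g=\max(f,0)$ is nonzero and even, and $\En(g)\le2\norm g^2$.
\end{lemma}

\begin{proof}
The first two assertions hold because $f$ is nonzero, even and of mean zero. The map $t\mapsto\max(t,0)$ is nondecreasing and $1$-Lipschitz, so $(\partial_ig)^2\le\partial_ig\,\partial_if$ pointwise. Therefore
\[
\En(g)\le\sum_i\E[\partial_ig\,\partial_if]=\sum_S|S|\,\hat g(S)\hat f(S)=2\E[gf]=2\norm g^2.\qedhere
\]
\end{proof}

\subsection{The variance of a real sum on a small event}

\begin{lemma}\label{lem:scalar}
Let $Z=\sum_jb_j\eps_j$ with $b_j\in\R$ and $\sum_jb_j^2=1$, and put $\kappa=\sum_jb_j^4$. For every event $B$,
\[
\E[Z^2\one_B]\le\frac34+c\Big(\Pr[B]-\frac14\Big)+\frac18\Big(\frac13-\kappa\Big),
\]
where $c=5/3$ if $\kappa>1/3$, and $c=4/3$ if $\kappa\le1/3$.
\end{lemma}

The second case uses the classical method of polynomial majorants; see~\cite[Appendix~B]{Yu} for a recent application of that method to Rademacher sums.

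\begin{proof}
Write $s=\Pr[B]$ and $Y=Z^2$, so that $\E Y=1$ and $\Var(Y)=2-2\kappa$.

Suppose first that $\kappa>1/3$. Then $\Var(Y)=\frac43t^2$ for some $t\in[0,1]$, and $\frac18(\frac13-\kappa)=\frac{t^2-1}{12}$. By the Cauchy--Schwarz inequality for the covariance of $Y$ and $\one_B$, followed by the AM--GM inequality,
\[
\E[Y\one_B]\le s+2t\sqrt{s\cdot\frac{1-s}3}\le s+t\,\frac{1+2s}3\le\frac53s+\frac t3\le\frac53s+\frac13+\frac{t^2-1}{12}.
\]
The last step is $(1-t)(3-t)\ge0$. This is the required bound.

Now suppose that $\kappa\le1/3$. Let $Q(y)=(y-3)(3y-25)$. Expanding both sides verifies the identity
\[
P(y):=y-\frac43+\frac{Q(y)^2}{4096}=\frac{(3y-1)^2\big(3(y-11)^2+128\big)}{12288}.
\]
Thus $P(y)\ge\max(y-\frac43,0)$, and so
\[
\E[Y\one_B]\le\frac43s+\E P(Y)=\frac34+\frac43\Big(s-\frac14\Big)+\frac{\E Q(Y)^2-3072}{4096}.
\]
In Appendix~\ref{app} we show that
\begin{equation}\label{eq:moment}
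\E Q(Y)^2-3072\le(1-3\kappa)(156-132\kappa).
\end{equation}
As $0\le\kappa\le1/3$, the right side is at most $468(\frac13-\kappa)\le\frac{4096}8(\frac13-\kappa)$.
\end{proof}

\section{Proof of $\Pr[|X|>1]\ge1/8$ and $\Pr[|X|<1]\ge1/8$}\label{sec:strict}

We prove the Faber--Krahn inequality in a stable form. Theorem~\ref{thm:strict} needs only the case $\eta=0$.

\begin{proposition}\label{prop:FK}
Let $0\le\eta\le1/5000$. Let $g:\{-1,1\}^n\to[0,\infty)$ be nonzero and even, with $\En(g)\le2\norm g^2$. If $A=\{g>0\}$ satisfies $\Pr[A]\le\frac18+\eta$, then there is a double subcube $D$ with
\[
\Pr[A\mid D]\ge1-600\eta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:strict}, assuming Proposition~\ref{prop:FK}]
Let $f$ be a nonzero quadratic chaos with $\Pr[f>0]\le1/8$. By Lemma~\ref{lem:energy}, the proposition applies to $\max(f,0)$ with $\eta=0$. So $\{f>0\}$ contains a double subcube, and by comparing measures it equals that double subcube. Hence
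\begin{equation}\label{eq:chaos}
\Pr[f>0]\ge1/8\qquad\text{for every nonzero quadratic chaos }f,
\end{equation}
with equality exactly when $\{f>0\}$ is a double subcube. Apply this to $f=\pm(|X|^2-1)$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:FK}.

\subsection{Setting}

Normalize $\norm g=1$, and put
\[
p=\frac18+\eta,\qquad m=\E g,\qquad W=\sum_{|S|=2}\hat g(S)^2,\qquad U=\sum_{|S|\ge4}\hat g(S)^2 .
\]
Since $g$ is even, $m^2+W+U=1$. Also $2W+4U\le\En(g)\le2$, and $m^2\le\Pr[A]$ by Cauchy--Schwarz. It follows that
\begin{equation}\label{eq:W}
U\le m^2\le p,\qquad W\ge1-2m^2=\frac34-2\eta+2(p-m^2)\ge0.7496 .
\end{equation}

For each coordinate $i$, define
\[
e_i=\norm{\partial_ig}^2,\qquad w_i=\sum_{j\ne i}\hat g(\{i,j\})^2,\qquad\pi_i=\frac{w_i}{2W}.
\]
Then $\sum_ie_i\le2$ and $\sum_i\pi_i=1$, and $\pi_i\le1/2$ for each $i$. Let $I=\{i:w_i>0\}$. A bar denotes the average with respect to $\pi$, so that $\bar u=\sum_{i\in I}\pi_iu_i$. For $i\in I$, the normalized linear part of $\partial_ig$ and the sum of the fourth powers of its weights are
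\[
Z_i=\frac1{\sqrt{w_i}}\sum_{j\ne i}\hat g(\{i,j\})\,x_j,\qquad\kappa_i=\frac1{w_i^2}\sum_{j\ne i}\hat g(\{i,j\})^4 .
\]
Finally, for every $i$ we measure the overlap across coordinate $i$, both for the set $A$ and for the function $g$:
\[
o_i=\Pr[A\cap A^{\oplus i}],\qquad\omega_i=\E[g(x)g(x^{\oplus i})]=1-2e_i .
\]
As $g\ge0$, we have $\omega_i\ge0$, and hence $e_i\le1/2$.

\subsection{Two estimates for the overlaps}

The first claim says that $g$ can overlap its flipped copy only if $A$ does, or if the inequality $m^2\le p$ is not tight.

\begin{claim}\label{cl:upper}
For every $i$, we have $\frac1{10}\omega_i\le\frac43o_i+2(p-m^2)$.
\end{claim}

\begin{proof}
Let $r=g-\frac mp\one_A$. Then
\[
\norm r^2=1-\frac{2m^2}p+\frac{m^2\Pr[A]}{p^2}\le\frac{p-m^2}p .
\]
The product $g(x)g(x^{\oplus i})$ vanishes outside $C=A\cap A^{\oplus i}$, and $C^{\oplus i}=C$. So Cauchy--Schwarz gives $\omega_i\le\norm{g\one_C}^2$. Using $m\le\sqrt p$ and then Cauchy--Schwarz again,
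\[
\omega_i\le\Big(\frac mp\sqrt{o_i}+\norm r\Big)^2\le\frac1p\Big(\sqrt{o_i}+\sqrt{p-m^2}\Big)^2\le\frac1p\Big(\frac34+\frac12\Big)\Big(\frac43o_i+2(p-m^2)\Big).
\]
The claim follows since $1/p\le8$.
\end{proof}

The second claim says that spread-out weights in the sums $Z_i$ force overlap.

\begin{claim}\label{cl:lower}
We have $\frac13-\bar\kappa\le\frac35\,\bar\omega$.
\end{claim}

\begin{proof}
For $i\ne j$ put $\pi_{ij}=\hat g(\{i,j\})^2/(2W)$. These numbers are symmetric in $i,j$, vanish unless $i,j\in I$, and satisfy $\sum_{i\ne j}\pi_{ij}=\pi_j$ for each fixed $j$. Moreover $\pi_i\kappa_i=\sum_{j\ne i}\pi_{ij}^2/\pi_i$. Exchanging the order of summation and applying Cauchy--Schwarz for each $j$,
\[
\bar\kappa=\sum_{j\in I}\ \sum_{i\in I\setminus\{j\}}\frac{\pi_{ij}^2}{\pi_i}\ge\sum_{j\in I}\frac{\pi_j^2}{1-\pi_j}.
\]
On $[0,1)$, the convex function $t/(1-t)$ lies above its tangent at $t=1/4$, which is $\frac13-\frac49(1-4t)$. Hence
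\begin{equation}\label{eq:kappa}
\frac13-\bar\kappa\le\frac49\sum_{j\in I}\pi_j(1-4\pi_j).
\end{equation}
On the other hand, $e_j\le w_j+U$ and $U\le m^2$, so
\[
\omega_j=1-2e_j\ge1-m^2-U-2w_j=W(1-4\pi_j).
\]
The right side of~\eqref{eq:kappa} is therefore at most $\frac4{9W}\bar\omega$. By~\eqref{eq:W} we have $W\ge20/27$, that is, $\frac4{9W}\le\frac35$.
\end{proof}

\subsection{Applying the real inequality to the derivatives}

\begin{claim}\label{cl:main}
We have $\bar\omega\le\frac{640}3\eta$, and $\pi_i\le0.27$ for every $i$.
\end{claim}

\begin{proof}
Let $i\in I$. The function $\partial_ig$ vanishes outside $B_i=A\cup A^{\oplus i}$, and $\Pr[B_i]\le\frac14+2\eta-o_i$. Put $\theta_i=\E[Z_i^2\one_{B_i}]$. In both cases of Lemma~\ref{lem:scalar} we obtain
\begin{equation}\label{eq:theta}
\theta_i\le\frac34+\frac{10}3\eta-\frac43o_i+\frac18\Big(\frac13-\kappa_i\Big).
\end{equation}
Since $\sqrt{w_i}=\E[\partial_ig\cdot Z_i]=\E[\partial_ig\cdot Z_i\one_{B_i}]$, Cauchy--Schwarz gives
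\begin{equation}\label{eq:CS}
w_i\le e_i\theta_i .
\end{equation}
By~\eqref{eq:theta}, $\theta_i\le\frac34+\frac{10}3\eta+\frac1{24}<0.8$. Thus $w_i\le0.4$, and~\eqref{eq:W} gives $\pi_i\le0.4/1.4992<0.27$.

Next, \eqref{eq:CS} implies
\[
(2W)^2=\Big(\sum_{i\in I}w_i\Big)^2\le\Big(\sum_{i\in I}\sqrt{e_i}\,\sqrt{w_i\theta_i}\Big)^2\le\Big(\sum_ie_i\Big)\cdot2W\bar\theta\le4W\bar\theta ,
\]
so $W\le\bar\theta$. Insert the lower bound~\eqref{eq:W} for $W$ and the average of~\eqref{eq:theta}. After rearranging,
\[
\frac43\bar o+2(p-m^2)\le\frac{16}3\eta+\frac18\Big(\frac13-\bar\kappa\Big).
\]
We bound the left side from below by Claim~\ref{cl:upper} and the right side from above by Claim~\ref{cl:lower}:
\[
\frac1{10}\,\bar\omega\le\frac{16}3\eta+\frac3{40}\,\bar\omega .
\]
This says that $\bar\omega\le\frac{640}3\eta$.
\end{proof}

\subsection{Finding the double subcube}

Relabel the coordinates so that $0\le\omega_1\le\omega_2\le\dots\le\omega_n$. Since each $\pi_i$ is at most $0.27$,
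\[
\bar\omega\ge\omega_4-\sum_{i=1}^3\pi_i(\omega_4-\omega_i)\ge0.27(\omega_1+\omega_2+\omega_3)+0.19\,\omega_4\ge0.19\sum_{i=1}^4\omega_i .
\]
By Claim~\ref{cl:main}, the remaining coordinates carry little energy:
\[
\sum_{i>4}e_i\le2-\sum_{i=1}^4\frac{1-\omega_i}2=\frac12\sum_{i=1}^4\omega_i\le\frac{640\,\eta}{3\cdot0.38}\le600\eta .
\]
Write $z=(x_1,x_2,x_3,x_4)$ and $g_0(z)=\E[g\mid z]$. Then
\[
\norm{g_0}^2=\sum_{S\subseteq[4]}\hat g(S)^2\ge1-\sum_{i>4}e_i\ge1-600\eta .
\]
Conditional Cauchy--Schwarz gives $g_0(z)^2\le\Pr[A\mid z]\,\E[g^2\mid z]$. Averaging over $z$, we get $\norm{g_0}^2\le\max_z\Pr[A\mid z]$. Let $z^*$ attain this maximum. As $A=-A$, the point $-z^*$ attains it too. So $D=\{x:z=\pm z^*\}$ satisfies $\Pr[A\mid D]\ge1-600\eta$, and Proposition~\ref{prop:FK} is proved. \qed

\section{Proof of $K\ge1/8+1/5000$}\label{sec:weak}

A quadratic chaos can be positive exactly on a double subcube, but it must then be nonnegative on a sizeable set elsewhere.

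\begin{lemma}\label{lem:outside}
For every quadratic chaos $f$ and every double subcube $D$,
\[
\Pr[f(x)\ge0\text{ and }x\notin D]\ge1/64 .
\]
\end{lemma}

\begin{proof}
We may assume that $D=\{x_1=x_2=x_3=x_4\}$. Write $x=(z,y)$ with $z\in\{-1,1\}^4$, and
\[
f(z,y)=f_1(z)+b(z,y)+f_2(y),
\]
where $f_1,f_2$ are quadratic chaoses and $b$ is bilinear. Since $\E[f_1(z)(1-z_1z_2z_3z_4)]=0$, there is a point $v\in\{-1,1\}^4$ with $v_1v_2v_3v_4=-1$ and $f_1(v)\ge0$.

The double subcube $D'=\{z=\pm v\}$ is disjoint from $D$. A uniform point of $D'$ has the form $(\xi v,y)$, where $\xi$ is a uniform sign independent of $y$, and
\[
f(\xi v,y)=f_1(v)+\big(\xi\,b(v,y)+f_2(y)\big).
\]
The bracket is a quadratic chaos in $(\xi,y)$. Either it vanishes identically, or by~\eqref{eq:chaos} it is positive with probability at least $1/8$. In both cases $\Pr[f\ge0\mid D']\ge1/8$. The lemma follows since $\Pr[D']=1/8$.
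\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\eta=1/5000$, and suppose that a quadratic chaos $f$ has $\Pr[f\ge0]\le\frac18+\eta=0.1252$. Then $f$ is nonzero. Lemma~\ref{lem:energy} and Proposition~\ref{prop:FK} give a double subcube $D$ with $\Pr[f>0\mid D]\ge0.88$. By Lemma~\ref{lem:outside},
\[
\Pr[f\ge0]\ge\frac{0.88}8+\frac1{64}=0.125625,
\]
a contradiction. So $\Pr[f\ge0]>\frac18+\eta$ for every quadratic chaos, and in particular for $f=\pm(|X|^2-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairwise}]
We use the separation argument of~\cite{AH}. Suppose that $B\subseteq\{-1,1\}^n$ supports no such distribution. Then the origin is outside the convex hull of the points $\big((x_i)_i,(x_ix_j)_{i<j}\big)$ with $x\in B$. Hence some polynomial $h(x)=\sum_ic_ix_i+\sum_{i<j}c_{ij}x_ix_j$ is negative throughout $B$. With an extra sign $x_0$, the function $h(x_0x)$ is a quadratic chaos that has the same distribution as $h$. The previous proof gives $1-\Pr[B]\ge\Pr[h\ge0]>1/8$.
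\end{proof}

\section{Toward the optimal constant}\label{sec:upper}

Here we prove Theorem~\ref{thm:upper}. We leave the sums unnormalized and compute $\Pr[|X|^2\ge\E|X|^2]$.

\subsection{Dimension two}

Take $a_1=a_2=a_3=(1,0)$, $a_4=(\frac12,\frac{\sqrt3}2)$ and $a_5=(\frac12,-\frac{\sqrt3}2)$, so that $\E|X|^2=5$. Put $s=\eps_1+\eps_2+\eps_3$. Then $|X|^2=(s+\eps_4)^2$ if $\eps_4=\eps_5$, and $|X|^2=s^2+3$ otherwise. So $|X|^2\ge5$ exactly when $|s|=3$ and at least one of $\eps_4,\eps_5$ has the sign of $s$. This has probability $\frac14\cdot\frac34=\frac3{16}$.

\subsection{Dimension six}

We use nine signs $z_1,\dots,z_4,y_1,\dots,y_5$. Let $\alpha=(1,1,1,1,1)$ and $\beta=(1,1,1,1,-4)$, viewed as column vectors, and put
\[
s=z_1+z_2+z_3+z_4,\qquad t=z_1+z_2+z_3-z_4,\qquad u=\langle\alpha,y\rangle,\qquad\ell=\langle\beta,y\rangle .
\]
Since $\alpha\perp\beta$, $|\alpha|^2=5$ and $|\beta|^2=20$, the matrix $M=60\,\mathrm{Id}-2\alpha\alpha^T-3\beta\beta^T$ has eigenvalues $0,50,60,60,60$. Thus $M=R^TR$ for some $4\times5$ matrix $R$. Consider the Rademacher sum
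\[
X=\big(10s,\ \sqrt3\,(t+\ell),\ Ry\big)\in\R^6 .
\]
We have $|X|^2=100s^2+3t^2+6t\ell-2u^2+300$, and therefore
\[
f:=|X|^2-\E|X|^2=100(s^2-4)+h,\qquad h=3t^2-2u^2-2+6t\ell .
\]
Note that $|h|\le48+52+192<400$. There are four cases.
\begin{itemize}
\item If $|s|=4$, which has probability $1/8$, then $f>0$.
\item If $s=0$, then $f<0$.
\item If $|s|=2$ and the minority sign is not $z_4$, then $t=0$ and $f=-2u^2-2<0$.
\item If $|s|=2$ and the minority sign is $z_4$, which has probability $1/8$, then $|t|=4$ and $f=46-2u^2+6t\ell$. When all the $y_j$ are equal, $\ell=0$ and $f=-4$. Otherwise $|\ell|\ge2$ and $u^2\in\{1,9\}$, so $|6t\ell|\ge48>|46-2u^2|$ and $f$ has the sign of $t\ell$. The conditional probability that $f\ge0$ is thus $\frac{15}{16}\cdot\frac12$.
\end{itemize}
Hence $\Pr[f\ge0]=\frac18+\frac18\cdot\frac{15}{32}=\frac{47}{256}$, which completes the proof of Theorem~\ref{thm:upper}. \qed

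\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:strict} settles the dimension-free problem for the events $|X|>1$ and $|X|<1$. The main remaining question is the value of $K$, which lies in $[0.1252,\,47/256]$. We have no reason to believe that either endpoint is correct.

It would also be interesting to know whether $O_2=3/16$. If so, the inequality $\Pr[|X|\ge1]\ge3/16$ of Dvo\v{r}\'ak and Klein holds for complex weights and is sharp for them.

Finally, one can ask for which $k$ every nonzero homogeneous multilinear polynomial $f$ of degree $k$ satisfies $\Pr[f>0]\ge2^{-k-1}$. This value is attained by $\prod_{j=1}^k(x_{2j-1}+x_{2j})$. For odd $k$ the bound follows from symmetry and the standard estimate $\Pr[f\ne0]\ge2^{-k}$, and~\eqref{eq:chaos} is the case $k=2$.

\appendix

\section{Proof of \eqref{eq:moment}}\label{app}

Put $s_6=\sum_jb_j^6$ and $s_8=\sum_jb_j^8$. The cumulants of a uniform sign of orders $2,4,6,8$ are $1,-2,16,-272$. Those of $Z$ are therefore $1,-2\kappa,16s_6,-272s_8$, and its odd cumulants vanish. For $Y=Z^2$ this gives $\E Y=1$ and
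\begin{align*}
\E Y^2&=3-2\kappa,\\
\E Y^3&=15-30\kappa+16s_6,\\
\E Y^4&=105-420\kappa+140\kappa^2+448s_6-272s_8 .
\end{align*}
Since $Q(y)^2=9y^4-204y^3+1606y^2-5100y+5625$, we obtain
\[
\E Q(Y)^2-3072=156-872\kappa+1260\kappa^2+768s_6-2448s_8 .
\]
From $\sum_jb_j^4(3b_j^2-1)^2\ge0$ we get $9s_8\ge6s_6-\kappa$, that is, $-2448s_8\le272\kappa-1632s_6$. Cauchy--Schwarz gives $\kappa^2\le s_6\sum_jb_j^2=s_6$. Hence
\begin{align*}
\E Q(Y)^2-3072&\le156-600\kappa+1260\kappa^2-864s_6\\
&\le156-600\kappa+396\kappa^2=(1-3\kappa)(156-132\kappa),
\end{align*}
as required. \qed

\end{document}
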